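# The Multipliers of Periodic Points and Solenoidal Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Martens and W. de Melo proved that the multipliers of an $S$-unimodal map determine its attractor up to $C^2$ conjugacy, provided the attractor is a cycle of intervals. We treat the Cantor attractors of infinitely renormalizable maps. These are determined up to $C^1$ conjugacy: for all combinatorics if the critical exponent is even, and for all exponents if there are no very long cascades of period doublings. The derivative of the conjugacy obeys no universal modulus of continuity, even for $C^\infty$ maps. We also give conditions under which the conjugacy is $C^\infty$ or analytic.

## 1. Introduction

Two interval maps $f$ and $g$, conjugated by a homeomorphism $h$, have the *same multipliers* if $Dg^n(h(x))=Df^n(x)$ whenever $f^n(x)=x$. As in [MM], $\mathcal U$ is the class of maps $f=\phi\circ q_t$ of $[-1,1]$, where
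$$q_t(x)=-2t|x|^\alpha+2t-1,\qquad t\in[0,1],\quad \alpha>1,$$
and $\phi$ is an increasing $C^3$ diffeomorphism of $[-1,1]$ with negative Schwarzian derivative. We call $\alpha$ the critical exponent.

The attractor $A_f$ is a periodic orbit, a cycle of intervals or a Cantor set. For a cycle of intervals, the Theorem of [MM] says that equal multipliers force $h:A_f\to A_g$ to be $C^2$. Our subject is the infinitely renormalizable case, where $A_f=\omega(0)$ is a Cantor set.

Let $1=p_0<p_1<\cdots$ be all the periods of renormalization. The *level* $n$ is *doubling* if $p_{n+1}=2p_n$, and *primitive* otherwise. Let $n_1<n_2<\cdots$ be the primitive levels. The map has *bounded type* if $p_{n+1}/p_n$ is bounded.

**Theorem A.** *Let $f,g\in\mathcal U$ be infinitely renormalizable, conjugated by $h$, with the same multipliers. Assume that*

*a) both maps have the same critical exponent, and it is an even integer, or*

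*b) there are infinitely many primitive levels and $n_{k+1}/n_k\to1$.*

*Then $h:A_f\to A_g$ extends to a $C^1$ diffeomorphism of $[-1,1]$.*

No bound on $p_{n+1}/p_n$ is assumed. In case b) the two exponents are arbitrary, and we prove that they are equal. By the Ergodic Theorem, b) holds for almost every sequence of combinatorial types, with respect to any ergodic shift invariant probability other than pure doubling.

For $\alpha=2$ only infinitely renormalizable maps have Cantor attractors [L2]. So Theorem A and [MM] give a statement with no hypothesis on the attractor.

**Corollary.** *If $f,g\in\mathcal U$ have quadratic critical points, are conjugated by $h$ and have the same multipliers, then $h:A_f\to A_g$ extends to a $C^1$ diffeomorphism.*

The next two results concern higher regularity. We call $f$ *smooth* or *analytic* when $\phi$ is $C^\infty$ or real analytic.

**Theorem B.** *Let $f,g\in\mathcal U$ be infinitely renormalizable, conjugated by $h$, with the same multipliers.*

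*1) If the maps are smooth and of bounded type, with infinitely many primitive levels and $\limsup n_{k+1}/n_k<\infty$, then $h|A_f$ extends to a $C^\infty$ diffeomorphism.*

*2) If the maps are analytic and at least one level is primitive, then $h$ is an analytic diffeomorphism on a neighborhood of $A_f$.*

**Theorem C.** *Let $\alpha>1$ and let $\omega$ be a modulus of continuity. There are conjugate, smooth, infinitely renormalizable $f,g\in\mathcal U$ with exponent $\alpha$, with only primitive levels and with the same multipliers, such that*
$$\sup_{x\ne y\in A_f}\frac{|Dh(x)-Dh(y)|}{\omega(|x-y|)}=\infty .$$

Thus the regularity in Theorem A and in the Corollary is optimal. In particular, the $C^2$ conclusion of [MM] does not extend to all Cantor attractors.

Rigidity by multipliers goes back to Shub and Sullivan [SS] for expanding circle maps, and to Lyubich [L1] for Fibonacci maps. Later work on smooth conjugacies of interval maps includes [LS] and [APP]. For bounded type, renormalization theory gives $C^{1+\delta}$ rigidity of $A_f$ without any assumption on multipliers. See [S2] and [Mc] for analytic maps with even exponent, [MP] for $C^2$ maps with a quadratic critical point, and [GY] for analytic maps with exponent close to an even integer. For analytic maps with even exponent, exponential convergence of renormalization is known for all types [AL]. When the type is unbounded, this convergence does not by itself control the very small intervals of the cycles. We know of no earlier version of Theorem A for unbounded type or for general exponents.

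The multipliers control a repelling Cantor set at each primitive level, but the attractor lies in the gaps of these sets. We carry the information across the gaps by quantitative analytic continuation, which is possible because deep renormalizations are almost analytic.

Several ingredients are borrowed. The approximation by compositions of power maps is Sullivan's [S2], as is the alternative between linear and nonlinear repellers [S1]. Homoclinic orbits in a linearizing coordinate are used to study multipliers in [ES] and [JX]. Saddle-node cascades were used to destroy $C^{1+\delta}$ rigidity of critical circle maps in [FM] and [A].

We do not settle the case of long doubling cascades when the exponent is not even. The only missing step is Lemma 4.2, which rests on Feigenbaum universality.

**Conjecture.** *Theorem A holds whenever $f$ and $g$ have the same critical exponent.*

The results quoted from the literature are stated in the Appendix.

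## 2. Almost Analytic Maps

Fix $f,g,h$ as in the first sentence of Theorem A. Objects belonging to $g$ carry a tilde, except that its renormalizations are called $G_n$. The constants $C,c,\tau>0$ and $\theta<1$ depend on $f$ and $g$ but not on the level, and may change from line to line. Levels are assumed large unless stated otherwise. For a diffeomorphism $\gamma$ defined near an interval $Y$, the map $[\gamma|Y]$ is obtained by rescaling $Y$ and $\gamma(Y)$ affinely to $[-1,1]$, so that the result is increasing.

The topological facts recalled next can be found in [MS]. The conjugacy $h$ is increasing and odd. There are no wandering intervals, and all periodic points other than possibly $-1$ are repelling.

Let $J_0=[-1,1]$, and let $J_n\ni0$ be the symmetric restrictive interval of period $p_n$. One of its endpoints is fixed by $f^{p_n}$. The *cycle of level $n$* consists of the intervals $J_n^i\ni f^i(0)$, $1\le i\le p_n$, which $f^{p_n-i}$ maps diffeomorphically onto $J_n$. Let $\gamma_n^i:J_n\to J_n^i$ be the inverse. The set $A_f$ is the intersection of the cycles, and it avoids the endpoints of their intervals.

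The *coordinate of level $n$* is the linear coordinate in which the periodic endpoint of $J_n$ is $-1$. In it, $f^{p_n}|J_n$ becomes a map
$$F_n(x)=\Phi_n(|x|^\alpha)$$
of $[-1,1]$ with a maximum at $0$. When $n$ is fixed we work in this coordinate, with the following notation.

- $F=F_n$, $v=F(0)$, and $Q=[F(v),v]$ is the core.
- $a\in(0,v)$ is the positive fixed point and $\mu=DF(a)<-1$.
- $\psi:[-1,v]\to[0,1]$ is the decreasing inverse branch of $F$.
- $J=[-b,b]$ is the interval $J_{n+1}$.
- $\Lambda=\Lambda_n$ is the set of points whose $F$-orbit avoids $\operatorname{int}J$.

The set $\Lambda$ is compact, symmetric and completely invariant. A *gap* is the closure of a component of its complement. The first entry map sends each gap $U$ diffeomorphically onto $J$, and we denote its inverse by $\gamma_U$. The intervals of the cycle of level $n+1$ which lie in $J_n$ are gaps.

At a doubling level $F(v)>-a$ and $b=a$. At a primitive level $F(v)<-a$, $b<a$, and the cycle intervals in $J_n$ are pairwise disjoint. In that case let $T\supset J$ be the largest open interval such that $T\setminus J$ misses the critical orbit. Then $T\subset Q$, and every $\gamma_U$ extends to $T$ as an inverse branch. If $U\subset Q$ then $\gamma_U(T)\subset Q$.

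**Lemma 2.1.**

*1) $\Phi_n$ is a diffeomorphism on a fixed neighborhood of $[0,1]$, with bounded $C^2$ norm and $|D\Phi_n|\ge c$.*

*2) We have $a\ge c$, $v-a\ge c$, and $DF\ge1+c$ on $[-1-\tau,-a]$.*

*3) In each interval of the cycle of level $n$, the next cycle occupies at most a fraction $\theta$ of the length.*

*4) At a primitive level, $(1+\tau)J\subset T\cap[-a,a]$.*

*Proof.* The map $\Phi_n^{-1}$ is a rescaling of $\phi^{-1}\circ\gamma_n^1$, and it sends $[-1,v]$ onto $[0,1]$. So 1) follows from the Real Bounds and the Koebe Lemma. Then $1<|\mu|\le Ca^{\alpha-1}$ and $v-a\ge ca^\alpha$.

The maps $F$ near $-1$ and $F^2$ near $a$ are increasing on neighborhoods of definite size, with Schwarzian derivative at most $-c$. Each has only one fixed point there, because all fixed points repel. By the Multiplier Estimate in the Appendix, $DF(-1)$ and $|\mu|$ exceed $1+c$. The Minimum Principle and 1) now give 2).

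Use the coordinate of level $n+1$. For small $\tau$ the collar $(1,1+\tau]$ lies in $J_n$ and is mapped by $F_{n+1}$ to the other side of $0$. Hence it misses the cycle of level $n+1$. Pulling it back, we find next to each $J_{n+1}^i$ an interval of comparable length which misses that cycle and lies in the same interval of level $n$. A point belongs to at most two of these intervals. This proves 3).

By 2), $F_{n+1}$ has no fixed point with $1<|x|\le1+\tau$. At a primitive level the point $a$ is therefore outside these collars. If another cycle interval came very close to $J$, then $F_{n+1}$ would send its nearest endpoint to a fixed point in a collar. This proves 4). □ (Lemma 2.1)

By 3), the cycle of level $n$ has total length at most $C\theta_0^n$ for some $\theta_0<1$, for both maps. Put
$$\epsilon_n=\theta_0^{Mn}.$$
Here $M=1$ in general, but $M$ may be any positive integer when $f$ and $g$ are smooth. At level $n$ we write $x\approx y$ for $|x-y|\le C\epsilon_n^c$. The exponent $c$ never depends on $M$. The factor $C$ in this notation, and the meaning of "$n$ large", may depend on $M$.

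**Definition 2.2.** A function $u$ on an interval of definite length, depending on $n$ and perhaps on other parameters, is *almost analytic* if $u\approx\hat u$ uniformly. Here $\hat u$ is real on the real line, and is holomorphic and uniformly bounded on a complex neighborhood of the interval of fixed size.

We will often use interpolation: if $u\approx0$ and $Du$ is uniformly Lipschitz, then $Du\approx0$. Consequently, a uniformly Lipschitz derivative of an almost analytic function is almost analytic. The class is also closed under composition, under division by functions bounded away from $0$, and under inversion of diffeomorphisms with bounded $C^2$ norm and derivative bounded below. The fixed neighborhoods are shrunk when necessary.

**Proposition 2.3.** *Let $\gamma$ be an inverse branch of an iterate of $f$, possibly followed by $\phi^{-1}$, defined on a $\tau|Y|$-neighborhood of an interval $Y$. Suppose that the successive preimages $Y_j$ of $Y$ satisfy $\sum|Y_j|\le C\theta_0^n$. Then, on a fixed neighborhood of $[-1,1]$, the map $[\gamma|Y]$ is almost analytic, has bounded $C^3$ norm and has derivative at least $c$. If $f$ is smooth, each $C^r$ norm is bounded.*

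In particular $\Phi_n$ and $\Phi_n^{-1}$ are almost analytic.

**Proposition 2.4.** *Let $n$ be primitive and use the coordinate of level $n+1$. Let $u$ be almost analytic, and suppose $u\approx0$ on the part of $\Lambda_n$ in a fixed neighborhood of $1$ or of $-1$. Then $\hat u\approx0$ on every fixed compact subset of its connected domain.*

The second Proposition depends on the thickness of $\Lambda$.

**Lemma 2.5.** *At every primitive level, $\Lambda\cap Q$ has measure zero, the preimages of $a$ are dense in it, and $\pm b$ are not isolated in it. If the level is large, then for $x\in\Lambda\cap(1+c)J$ and $r\le c|J|$ there is $y\in\Lambda$ with $cr\le|x-y|\le r$.*

*Proof.* The set $\Lambda\cap Q$ is compact and invariant, and contains no critical point and no nonrepelling periodic point. So it has measure zero [MS, Ch. III].

Let $Z\subset\Lambda$ be the closure of the set of preimages of $a$. The component of the complement of $Z$ which contains $0$ is periodic, contains $\operatorname{int}J$ and lies in $(-a,a)$. Its closure is a restrictive interval, so it is $J$. Thus $\pm b\in Z$. These two points are not preimages of $a$, so they are not isolated. Applying the maps $\gamma_U$, we see that $Z$ contains all endpoints of gaps. These are dense in $\Lambda\cap Q$.

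Near the periodic endpoint of $J$, the set $\Lambda$ is invariant under $F_{n+1}$, whose derivative lies between $1+c$ and $C$. Hence the last assertion holds for $x=\pm b$. By the Koebe Lemma it holds at the endpoints of any gap $U$, for $r\le c|U|$. For general $x$, either $[x+r/2,x+r]$ meets $\Lambda$, and we are done, or it lies in a gap. In the second case take the left endpoint of that gap, and a point of $\Lambda$ at distance between $cr$ and $r/2$ from it. One of these two points serves as $y$. □ (Lemma 2.5)

*Proof of Proposition 2.3.* Enlarge $Y$ by half of the available space. By the Koebe Lemma the lengths $|Y_j|$ change by bounded factors, the partial branches $\gamma_j:Y\to Y_j$ have bounded nonlinearity after rescaling, and $|Y_j|\le C\operatorname{dist}(Y_j,0)$ for $j\ge1$. A final factor $\phi^{-1}$ does not affect the bounds on derivatives. Without it,
$$S\gamma=\sum_j -Sf(\gamma_j)\,(D\gamma_j)^2 .$$
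Since $-Sf(x)$ is comparable to $x^{-2}$, each term is positive and varies by a bounded factor on $Y$. After rescaling, the mean of the sum is bounded, because $S\gamma=D\eta-\eta^2/2$ and the nonlinearity $\eta$ is bounded. This gives the $C^3$ bound.

If $f$ is smooth then $|D^rSf(x)|\le C_r|x|^{-2-r}$. So a $C^{r+1}$ bound for all the $[\gamma_j|Y]$ bounds the $r$-th derivative of each rescaled term by a multiple of that term. The $C^r$ bounds follow by induction.

Now write $[\gamma|Y]$ as an alternating composition of rescaled branches $P_j$ of $q_t^{-1}$ and of the maps $E_j=[\phi^{-1}|Y_j]$. There are polynomials $\hat E_j$ with
$$|E_j(x)-\hat E_j(x)|\le C|Y_j|^M(1-x^2),\qquad |\hat E_j(z)-z|\le C|Y_j|\,|1-z^2|$$
for $x\in[-1,1]$ and $|z|\le1$. For $M=1$ take the identity. Otherwise take the Taylor polynomial of degree $M$, corrected by an affine function so as to fix $\pm1$. Let $\hat\gamma$ be the composition with $\hat E_j$ in place of $E_j$.

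Give $\Omega=(\mathbb C\setminus\mathbb R)\cup(-1,1)$ its hyperbolic metric. The unit disc is the set of points within some distance $r_0$ of $(-1,1)$, and on it the density is comparable to $1/|1-z^2|$. Each $P_j$ is a root, so it maps $\Omega$ holomorphically into itself and does not increase distances. Each $\hat E_j$ moves points of the disc by at most $C|Y_j|$. Hence $\hat\gamma$ maps the $r_0/2$-neighborhood of $(-1,1)$ holomorphically into the unit disc.

On $(-1,1)$ the maps $E_j$ do not increase distances either, since they have positive Schwarzian derivative. So the errors simply add up, and
$$\big|[\gamma|Y]-\hat\gamma\big|\le C\sum|Y_j|^M\le C\epsilon_n .$$
Finally, return to the original interval $Y$. □ (Proposition 2.3)

*Proof of Proposition 2.4.* Fix a small $r$ such that $\hat u$ is bounded on the disc of radius $10r$ around the endpoint. Start with this endpoint. At step $j=1,\dots,k$, use Lemma 2.5 to add to each point already chosen a partner in $\Lambda$ at distance between $c\lambda^jr$ and $\lambda^jr$, where $\lambda=c/8$.

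This gives $N=2^k$ points $x_i$ in the disc $D$ of radius $r$. Two points which separate at step $j$ are at least $c\lambda^jr/2$ apart. Therefore
$$\prod_{l\ne i}|x_i-x_l|\ge\prod_{j=1}^k(c\lambda^jr/2)^{2^{k-j}}\ge c_1^N .$$
On $D$, the Lagrange polynomial of $\hat u$ with these nodes is $O(C_1^N\epsilon_n^c)$, with $C_1$ independent of $M$. By Hermite's formula it differs from $\hat u$ by $O(4^{-N})$. Taking $N$ comparable to a small multiple of $\log(1/\epsilon_n)$ gives $\hat u\approx0$ on $D$. The Three Circles Theorem spreads this to compact subsets of the domain. □ (Proposition 2.4)

## 3. Approximate Conjugacies

At a primitive level $\psi$ maps $\operatorname{int}Q$ into itself. All fixed points of the increasing map $\psi^2$ attract, so $\psi^k\to a$. Let
$$\kappa=\lim_{k\to\infty}\mu^k(\psi^k-a)$$
be the Koenigs coordinate. It is an increasing $C^2$ diffeomorphism on $\operatorname{int}Q$, and $\kappa\circ\psi=\kappa/\mu$. Note that $\tilde\mu=\mu$.

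For a gap $U\subset Q$, the successive preimages of $J$ along $\psi^k\circ\gamma_U$ are different first entry domains to $J$. They are disjoint and lie in the cycle of level $n$, so Proposition 2.3 applies. In the limit, $[\kappa\circ\gamma_U|J]$ is almost analytic near $[-1,1]$, with uniformly Lipschitz second derivative. This includes the case $U=J$.

Define $H_n:J\to\tilde J$ to be the increasing diffeomorphism which is affine in the Koenigs coordinates:
$$\tilde\kappa\circ H_n=\rho\,\kappa+\text{const},\qquad \rho=|\tilde\kappa(\tilde J)|/|\kappa(J)| .$$
In the coordinates of level $n+1$ it is an almost analytic diffeomorphism near $[-1,1]$, with $|D\log DH_n|\le C_0$.

An *$e$-conjugacy of level $n$* is an increasing diffeomorphism $K$ of $[-1,1]$ such that
$$|D\log DK|\le C_0,\qquad|K\circ F_n-G_n\circ K|\le e,\qquad |K(x)+K(-x)|\le e .$$

**Proposition 3.1.** *Suppose that there are infinitely many primitive levels. Then $\alpha=\tilde\alpha$, and for primitive $n$ the map $H_n$ is a $C\epsilon_n^c$-conjugacy of level $n+1$.*

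**Proposition 3.2.** *Let $K$ be an $e$-conjugacy of level $n$, where $e\ge\epsilon_n$ is small. For distinct $x,y\in X=\Lambda\cap[-b,\psi(-b)]$,*
$$h(x)=K(x)+O(e^c),\qquad \frac{h(x)-h(y)}{K(x)-K(y)}=1+O(e^c).$$
*If $n$ is primitive, then $DH_n/DK=1+O(e^c)$ on $J$. If $n$ is doubling, then $[K|J]$, read in the coordinates of level $n+1$, is a $Ce$-conjugacy of that level.*

The next two Lemmas extract the information contained in the multipliers at a primitive level.

**Lemma 3.3.** *Let $\Delta=D(\kappa\circ F)/D\kappa$. At every primitive level, $\Delta=\tilde\Delta\circ h$ on $\Lambda\cap Q$.*

*Proof.* Let $x\in Q$ and $F^j(x)=a$. Then $F^j$ is a diffeomorphism on a small closed interval $V$ around $x$. For large $k$ the map $(F^j|V)^{-1}\circ\psi^k$ has a fixed point $x_k\in V$, and $x_k\to x$. This point is fixed by $F^{j+k}$, and
$$\mu^{-k}DF^{j+k}(x_k)=\frac{DF^j(x_k)}{\mu^kD\psi^k(x_k)}\longrightarrow\frac{DF^j(x)}{D\kappa(x)} .$$
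The same computation applies to $h(x_k)$. Hence
$$\frac{DF^j(x)}{D\kappa(x)}=\frac{DG^j(h(x))}{D\tilde\kappa(h(x))}.$$
Divide this by the corresponding identity for $F(x)$ and $j-1$. We get $\Delta(x)=\tilde\Delta(h(x))$, and such points $x$ are dense by Lemma 2.5. □ (Lemma 3.3)

**Lemma 3.4.** *For distinct $x,y\in\Lambda\cap Q$,*
$$\frac{\tilde\kappa(h(x))-\tilde\kappa(h(y))}{\rho\,(\kappa(x)-\kappa(y))}\approx1 .$$

*Proof.* For each gap $U\subset Q$ consider the $C^1$ function $d_U=D(\kappa\circ\gamma_U)/D\kappa$ on $T$. By Lemma 3.3 and the chain rule, $d_U=\tilde d_U\circ h$ on $\Lambda\cap T$. There are two cases.

Suppose first that $D\tilde d_U(h(x))\ne0$ for some $U$ and some $x\in\Lambda\cap T$. Then $h=\tilde d_U^{-1}\circ d_U$ on $\Lambda$ near $x$. So $h|\Lambda$ is differentiable at a preimage of $a$, and hence at $a$. If $\rho_0$ is its derivative at $a$, then for all $y\in\Lambda\cap Q$,
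$$\tilde\kappa(h(y))=\lim\mu^k\big(h(\psi^k(y))-h(a)\big)=\rho_0\,\kappa(y).$$
Thus $\rho_0=\rho$ and the Lemma holds with equality. If $Dd_U(x)\neq0$ for some $U$ and $x$, exchange the roles of $f$ and $g$.

Otherwise every $Dd_U$ vanishes on $\Lambda\cap T$, and likewise for $g$. In the coordinate of level $n+1$, the function $d_U$ divided by its value at an endpoint of $J$ is almost analytic, and so is its derivative. By Proposition 2.4, $d_U/d_U(b)\approx1$ on $J$. Therefore
$$\frac{|\kappa(U)|}{|d_U(b)|\,|\kappa(J)|}\approx1,$$
uniformly in $U$. The same holds for $g$, and $d_U(b)=\tilde d_U(\tilde b)$. Hence $|\tilde\kappa(h(U))|/(\rho|\kappa(U)|)\approx1$. Since $\Lambda\cap Q$ and its image have measure zero, the Lemma follows by summing over the gaps between $x$ and $y$. □ (Lemma 3.4)

*Proof of Proposition 3.1.* Use the coordinates of level $n+1$ and write $H=H_n$. Lemma 3.4, with $y$ an endpoint of $J$, shows that $H\approx h$ on the part of $\Lambda_n$ in a fixed neighborhood of $[-1,1]$. Since $h$ is odd, Proposition 2.4 gives $H(x)+H(-x)\approx0$. So we may take the holomorphic approximation of $H$ to be odd, of the form $xB(x)$. Then $\operatorname{Re}B\ge c$ on a fixed complex neighborhood of $[-1,1]$.

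The map $\Theta=\tilde\Phi_{n+1}^{-1}\circ H\circ\Phi_{n+1}$ is an almost analytic diffeomorphism near $[0,1]$, with $D\Theta\ge c$. If $x\in\Lambda_n$ is near $1$, then $F_{n+1}(x)\in\Lambda_n$ is near $-1$, and
$$\Theta(x^\alpha)\approx\tilde\Phi_{n+1}^{-1}\big(h(F_{n+1}(x))\big)=h(x)^{\tilde\alpha}\approx H(x)^{\tilde\alpha}.$$
Consider
$$w(s)=\hat\Theta(e^{\alpha s})-e^{\tilde\alpha s}B(e^s)^{\tilde\alpha}.$$
For a fixed $s_0<0$, this function is holomorphic and bounded on the union of the half plane $\operatorname{Re}s<s_0+1$ and a neighborhood of $[s_0,0]$. By Proposition 2.4, applied in the variable $x=e^s$, we have $w\approx0$ near $s=0$. Hence $w\approx0$ on each compact subset of this domain.

Pass to a limit of $\hat\Theta$ and $B$ along a sequence of primitive levels. Then $w\equiv0$. Letting $s\to-\infty$ shows first that the limit of $\hat\Theta$ vanishes at $0$. Since its derivative does not vanish, it follows that $\alpha=\tilde\alpha$.

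It remains to make the estimate uniform up to the critical point. As $\alpha=\tilde\alpha$,
$$|w(s+2\pi i/\alpha)-w(s)|=|e^{\alpha s}|\,\big|B(e^{s+2\pi i/\alpha})^\alpha-B(e^s)^\alpha\big| .$$
The right side has period $2\pi i$, so it is $\approx0$ on the whole line $\operatorname{Re}s=s_0$. Hence $|w(s)|\le C\epsilon_n^c|s-1|$ on this line. The maximum principle for $w(s)/(s-1)$ gives the same bound for $\operatorname{Re}s\le s_0$.

Thus $w\approx0$ on $[\log\epsilon_n,0]$. On $(-\infty,\log\epsilon_n]$ the function $w$ varies by $O(\epsilon_n)$. So $\Theta(|x|^\alpha)\approx|H(x)|^\alpha$ on $[-1,1]$. Applying $\tilde\Phi_{n+1}$ gives $H\circ F_{n+1}\approx G_{n+1}\circ H$. □ (Proposition 3.1)

*Proof of Proposition 3.2.* Up to $O(e)$, the map $K$ sends $0$, $v$, $F(v)$, $\pm a$ and $\psi(-a)$ to the corresponding points for $G$. For the point $a$ this follows from $|G(x)-x|\ge|x-\tilde a|$ on $[0,1]$.

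At a doubling level $X=\{-a,a,\psi(-a)\}$, and these points are a definite distance apart. Moreover $K\circ F^2=G^2\circ K+O(e)$ and $a,\tilde a\ge c$. Restricting and rescaling does not increase $|D\log DK|$. This proves all the assertions in the doubling case.

Let the level be primitive and put $I=[-b,\psi(-b)]$. Then $\psi(I)\subset I$. By Lemma 2.1, $I$ lies at a definite distance from $\partial Q$. Hence $K(I)$ and $h(I)$ lie at a definite distance from $\partial\tilde Q$. By the Koebe Lemma, $\kappa$ and $\tilde\kappa$ have bounded $C^2$ norms and derivatives at least $c$ on these intervals. Also $K\circ\psi=\tilde\psi\circ K+O(e)$ on $I$.

The map $u=\tilde\kappa\circ K\circ\kappa^{-1}$ therefore satisfies $u(x)=\mu\,u(x/\mu)+O(e)$ on $\kappa(I)$, and $u(0)=O(e)$. Iterating $k$ times gives
$$u(x)=\rho'x+O\big(e|\mu|^k+|\mu|^{-k}\big),\qquad\rho'=Du(0).$$
Choose $|\mu|^k$ comparable to $e^{-1/2}$ and interpolate. Together with Lemma 3.4 for $y=a$, we obtain
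$$\tilde\kappa\circ K=\rho'\kappa+O(e^c)\ \text{ in } C^1(I),\qquad\tilde\kappa\circ h=\rho\,\kappa+O(e^c)\ \text{ on }X .$$

Both $\kappa(b)$ and $\kappa(-b)$ are at most $-c$. If $|\rho-\rho'|$ were much larger than $e^c$, then $h(b)-K(b)$ and $h(-b)-K(-b)$ would have the same sign, and size at least $c|\rho-\rho'|$. But their sum is $O(e)$. Hence $\rho=\rho'+O(e^c)$.

It follows that $h=K+O(e^c)$ on $X$ and that $H_n=K+O(e^c)$ in $C^1(J)$. By Lemma 3.4, the increments of $\tilde\kappa\circ h$ and $\tilde\kappa\circ K$ between points $x,y\in X$ have ratio $1+O(e^c)$. So do the means of $D\tilde\kappa$ over $[h(x),h(y)]$ and $[K(x),K(y)]$. This gives the estimate for the quotient. □ (Proposition 3.2)

## 4. Convergence of the Renormalizations

In this section $M=1$, so $\approx$ means equality up to an exponentially small error.

**Proposition 4.1.** *Under the hypotheses of Theorem A, $F_n\approx G_n$ on $[-1,1]$.*

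Long cascades of doublings need a separate argument.

**Lemma 4.2.** *Assume a) and fix $\eta>0$. If all levels in $[(1-\eta)n,n)$ are doubling, then $F_n\approx G_n$.*

*Proof.* We use the Universality Theorem and its notation from the Appendix. Fix a small ball around $F_*$ in the Banach space, such that the local unstable manifold in it has parameters $|t|\le t_0$ with $t_0$ small.

For $M=1$ the approximations in Proposition 2.3 are compositions of roots. So all limits of the $F_j$ and $G_j$ lie in a compact part of the Epstein class. By part 1) of the Theorem, there is a constant $L$ such that $F_j$ and $G_j$ are as close to $F_*$ as we wish for $(1-\eta)n+L\le j\le n-L$.

Put $j=n-L$ and $m=j-kN$, where $k=\lfloor\eta'n\rfloor$ and $\eta'$ is small. Let $\hat F$ be the holomorphic approximation of $F_m$ obtained from that of $\Phi_m$, adjusted so that $\hat F(\pm1)=-1$. As $n\to\infty$ it tends to $F_*$ in the Banach space. Among maps near $F_*$ with bounded derivative, the operator $R$ is Lipschitz for the supremum norm on $[-1,1]$. Thus
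$$|R^{iN}\hat F-F_{m+iN}|\le C^{i+1}\theta^m ,$$
which is exponentially small for $i\le k$.

An orbit which starts very near $F_*$ can leave the ball only near the unstable manifold, and so at a definite distance from $F_*$ on $[-1,1]$. Hence $R^{iN}\hat F$ stays in the ball for $i\le k$. By hyperbolicity it ends exponentially close to the unstable manifold. The same holds for $g$, so
$$F_j\approx W(t),\qquad G_j\approx W(\tilde t),\qquad|t|,|\tilde t|\le t_0 .$$

Every limit $F_\infty$ of renormalizations of $f$ has infinitely many periodic points. Indeed, if $F_\infty^2(0)\le-a$ then $F_\infty^2$ has a horseshoe on $[-a,a]$. Otherwise $RF_\infty$ is again such a limit, and the argument repeats.

We claim that $t\ge-\theta_1^n$ for large $n$, if $\theta_1<1$ is close enough to $1$. If not, choose $i$ with $\delta^it\in[-t_0,-t_0/\delta]$. Then $i/n$ is small, so $|F_{j+iN}-W(\delta^it)|\le C^{i+1}\theta^n\to0$. The intermediate levels are doubling because the maps stay near $F_*$. Hence some $W(t_*)$ with $t_*<0$ is a limit of renormalizations, contrary to part 3). The same claim holds for $\tilde t$.

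Let $\mu(t)$ be the multiplier of the fixed point $a$ of $W(t)$. It is analytic and not constant, by part 3). Therefore $|\mu(t)-\mu(t')|\ge c|t-t'|^d$ on $[0,t_0]$, for some $d$. Since $F_j$ and $G_j$ have the same multipliers, $\mu(t)\approx\mu(\tilde t)$. Hence $t\approx\tilde t$ and $F_j\approx G_j$. Now renormalize $L$ more times. □ (Lemma 4.2)

*Proof of Proposition 4.1.* Let $m$ be the last primitive level before $n$. By Propositions 3.1 and 3.2, $[H_m|J_n]$ is a $C^{n-m}\theta^m$-conjugacy of level $n$. Choose $\eta>0$ so that this error is exponentially small whenever $m\ge(1-\eta)n$. In that case put $K_n=[H_m|J_n]$. Under b) this covers all large $n$. For the remaining $n$ put $K_n=\mathrm{id}$ and use Lemma 4.2. In both cases $K_n$ is a $C\theta^n$-conjugacy.

Regard $K_j$ as a map $J_j\to\tilde J_j$. For any interval $Y\subset J_{j+1}$,
$$\operatorname{osc}_Y\log DK_{j+1}\le\operatorname{osc}_Y\log DK_j+C\theta^j .$$
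This is clear if $K_{j+1}$ was chosen affine. Otherwise, for primitive $j$ it follows from Proposition 3.2, and for doubling $j$ the two maps differ by an affine map.

Sum from $l=\lfloor n/2\rfloor$ to $n-1$, with $Y=J_n$. By Lemma 2.1(3),
$$\operatorname{osc}_{J_n}\log DK_n\le C|J_n|/|J_l|+C\theta^l\approx0 .$$
So $K_n\approx\mathrm{id}$ in the coordinates of level $n$, and $F_n\approx G_n$. □ (Proposition 4.1)

## 5. Proof of Theorems A and B

We begin with Theorem A, and keep $M=1$.

**Lemma 5.1.** *In the coordinates of level $n$, we have $(h(x)-h(y))/(x-y)\approx1$ for all distinct $x,y\in\Lambda_n$.*

*Proof.* By Propositions 4.1 and 3.2, with $K=\mathrm{id}$, this holds on $X$, and $h(x)\approx x$ there. By symmetry the same is true on $-X$.

Let $\ell=-\psi$ be the increasing inverse branch of $F$. On $[-1,0]$ the maps $\ell$ and $\tilde\ell$ are uniform contractions, and $\ell\approx\tilde\ell$ in $C^1$. They have the same derivative at their fixed point $-1$. So, for $x\approx\tilde x$,
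$$\Big|\log\frac{D\tilde\ell^k(\tilde x)}{D\ell^k(x)}\Big|\le C\sum_{j\ge0}\min(\theta^n,\theta^j)\approx0$$
uniformly in $k$. Consequently the estimate passes from $\Lambda\cap[\ell(-b),-b]\subset-X$ to each of its images under $\ell^k$.

The intervals $\ell^k([\ell(-b),-b])$, their reflections and $J$ tile $(-1,1)$, and their endpoints belong to $\Lambda$. Adding increments proves the Lemma. □ (Lemma 5.1)

**Lemma 5.2.** *We have $[\gamma_n^i|J_n]\approx[\tilde\gamma_n^i|\tilde J_n]$ in $C^1$, uniformly in $i$.*

*Proof.* Let $U\subset J_k$ be an interval of the cycle of level $k+1$. Let $\sigma$ be the branch $\gamma_U$, read from the coordinate of level $k+1$ to that of level $k$. We claim that
$$\sigma-\tilde\sigma=O(\theta^k),\qquad D\sigma/D\tilde\sigma=1+O(\theta^k).$$
Lemma 5.1 compares the endpoints and the lengths of $U$ and $h(U)$. So it is enough to compare the rescaled maps $[\sigma]$ and $[\tilde\sigma]$.

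At a doubling level $\gamma_U$ is $\psi$ or the identity, and Proposition 4.1 applies. At a primitive level take $x\in\Lambda_k$ near an endpoint of $J_{k+1}$, in the coordinate of level $k+1$. By Lemma 5.1, $h$ almost preserves ratios of distances in $\Lambda_k$. So $h(x)\approx x$ and $[\tilde\sigma](h(x))\approx[\sigma](x)$. The claim follows from Propositions 2.3 and 2.4 and interpolation.

Let $m=\lfloor(1-\eta)n\rfloor$ with $\eta$ small, and factor
$$\gamma_n^i=\gamma_m^j\circ\sigma_m\circ\cdots\circ\sigma_{n-1}$$
with maps $\sigma_k$ as above. The $\sigma_k$ and $\log|D\sigma_k|$ are uniformly Lipschitz. So the derivatives of $\sigma_m\circ\cdots\circ\sigma_{n-1}$ and of its counterpart have ratio $1+O(C^{n-m}\theta^m)\approx1$.

The images of these compositions have length $O(\theta^{n-m})$, by Lemma 2.1(3). By the Koebe Lemma, $\gamma_m^j$ and $\tilde\gamma_m^j$ have exponentially small distortion on them. □ (Lemma 5.2)

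*Proof of Theorem A.* In the original coordinates write $r(Y)=|h(Y)|/|Y|$. By the two Lemmas, if both endpoints of $Y$ lie in $\gamma_n^i(\Lambda_n)$, then
$$r(Y)=r(J_n^i)\,(1+O(\theta^n)).$$
This applies to the intervals of level $n+1$ in $J_n^i$ and to the components of their complement in $J_n^i$.

The errors are summable. So, for $k>n$, the endpoints of all cycle intervals of levels $n,\dots,k$ cut $J_n^i$ into pieces $Y$, each with $r(Y)=r(J_n^i)(1+O(\theta^n))$. Letting $k\to\infty$, we get
$$\frac{h(x)-h(y)}{x-y}=r(J_n^i)\,(1+O(\theta^n))\qquad\text{for distinct }x,y\in A_f\cap J_n^i .$$

Along the nested cycle intervals which contain a point $z\in A_f$, the numbers $r(J_n^i)$ converge to a positive limit. Hence the difference quotient converges to that limit as $x,y\to z$. By Whitney's Extension Theorem, $h|A_f$ has a $C^1$ extension with positive derivative near $A_f$. A modification on finitely many complementary intervals turns it into a diffeomorphism of $[-1,1]$. □ (Theorem A)

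*Proof of Theorem B.* 1) Call a sequence *negligible* if it is $O(\lambda^n)$ for every $\lambda>0$. Let $m\ge cn$ be the last primitive level before $n$. Let $K_n=[H_m|J_n]$, regarded as a map $J_n\to\tilde J_n$.

In the coordinates of level $n$, this map is bounded in every $C^r$. It is an $O(C^n\epsilon_m^c)$-conjugacy, where $C$ and $c$ do not depend on $M$. Since $M$ is arbitrary, the error is negligible. By Proposition 3.2, $K_{n+1}-K_n$ is negligible on $J_{n+1}$.

Bounded type gives bounded geometry. Indeed, with $p=p_{n+1}/p_n$ we have $1<|DF^p(b)|\le C^pb^{\alpha-1}$. So $b\ge c$ and $|J_n^i|\ge c^n$. Also $v\le1-c$, since otherwise the critical orbit would stay near $-1$ for more than $p$ steps. Hence there are $C^\infty$ functions $\chi_n$, supported in the interiors of the $J_n^i$ and equal to $1$ near $A_f$, with $\|\chi_n\|_{C^r}\le C_r^n$.

Define $h_n=\tilde\gamma_n^i\circ K_n\circ(\gamma_n^i)^{-1}$ on $J_n^i$. Then $h_n\to h$ on $A_f$. Each $\gamma_{n+1}^i$ is some $\gamma_n^j$ composed with a bounded number of branches $\pm\psi$. The map $K_n$ conjugates these branches to those of $G_n$, up to a negligible error. So $h_{n+1}-h_n$ is negligible on the cycle of level $n+1$.

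Each $C^r$ norm of this difference grows at most exponentially. By interpolation, each of them is negligible. Hence, for large $l$,
$$h_l+\sum_{n\ge l}\chi_{n+1}(h_{n+1}-h_n)$$
is a $C^\infty$ function near $A_f$ which equals $h$ on $A_f$. Its derivative on $A_f$ is $\lim Dh_n$. This limit is positive, because $Dh_n\ge c^n$ makes $Dh_{n+1}/Dh_n-1$ negligible. Extend as in Theorem A.

2) Let $n$ be any primitive level, not necessarily large. The maps $\kappa$ and $\tilde\kappa$ are analytic. In the second case of the proof of Lemma 3.4, the analytic functions $d_U$ and $\tilde d_U$ are constant, by Lemma 2.5. So in both cases that Lemma holds with equality.

Thus $H_n$ is an analytic diffeomorphism near $J$, and it agrees with $h$ on a set which accumulates at both endpoints of $J$. By the identity theorem $H_n$ is odd. It conjugates the return maps to $J$ and $\tilde J$ near the endpoints, and hence on both components of $J\setminus\{0\}$.

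Two increasing conjugacies agree on the preimages of $0$, which are dense in $J$. So $h=H_n$ on $J_{n+1}$, and $h=\tilde\gamma_{n+1}^i\circ H_n\circ(\gamma_{n+1}^i)^{-1}$ on each $J_{n+1}^i$. □ (Theorem B)

## 6. Proof of Theorem C

For $N\ge4$ consider the type of renormalization with period $p=3N+2$ and kneading word $(RLR)^NRC$. These are the essentially period tripling types, see [H]. With $c_j=F^j(0)$, comparison of itineraries gives
$$0<c_3<c_6<\cdots<c_{3N}<a,\qquad c_{3j+1}>a\ \ (j\le N),\qquad c_{3j+2}<-a\ \ (j<N).$$
There is no intermediate renormalization. Its central interval would contain $c_3$, so its period would be $3$, which does not divide $p$.

Put $s_n=e^{-n^2}$, and choose $N_{n-1}\ge4$ with $\omega(1/N_{n-1})\le s_n/n$. Fix a $C^\infty$ diffeomorphism $\phi$ with negative Schwarzian derivative. The family $\phi\circ q_t$ is full [MS, Ch. II]. So it contains a map $f$ whose level $n$ has the above type with $N=N_n$, for every $n$.

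**Lemma 6.1.** *There is $c>0$ such that $v\le1-c$ and $b\ge c$ at all levels. In particular $|J_n|\ge c^n$.*

*Proof.* It suffices to consider large levels. The first bound holds because $F^2(v)>0$, $F^2(1)=-1$ and $F$ is uniformly Lipschitz.

The map $P=F^3$ increases from $c_3$ to $a$ on $[0,\psi^2(-a)]$. This interval contains $c_{3N-3}$, and on it $DP(x)$ is comparable to $x^{\alpha-1}$. If $c_3$ were small, $P$ would have an attracting fixed point. So $c_3\ge c$ and $c_6-c_3\ge c$.

Next, $F^2(c_{3N-3})<-a$ while $F^2(c_{3N})\in J$. By Lemma 2.1(4), $c_{3N}-c_{3N-3}\ge c$. As $P$ is Lipschitz, the two preceding intervals $[c_{3j},c_{3j+3}]$ also have definite length.

Apply the Koebe Lemma to $P^{N-3}:[0,c_9]\to[c_{3N-9},c_{3N}]$. It gives $DP^{N-3}(c_3)\le C$, and so $|DF^{p-1}(v)|\le C$. Since $F^{p-1}$ has bounded distortion on $F(J)$, we get $1<|DF^p(b)|\le Cb^{\alpha-1}$. □ (Lemma 6.1)

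Fix a $C^\infty$ function $\zeta$ with small support, $\zeta(0)=0$ and $D\zeta(0)=1$. In the coordinate of level $n$, let $k_n$ be the odd diffeomorphism with
$$k_n(x)=x+s_n\zeta(x-v)\qquad\text{for }x\ge0 .$$
It is supported in $a<|x|<1$, so it is the identity on $J_{n+1}$.

Let $k_n'=F\circ k_n\circ\psi$ on $[-1,v]$, and let $k_n'$ be the identity elsewhere. Then $k_n'\circ F=F\circ k_n$. The map $k_n'$ is the identity near $v$, and it fixes $F(v)$ with derivative $1+s_n$.

Put $\xi_n=k_n\circ(k_n')^{-1}$, a diffeomorphism supported in $\operatorname{int}J_n$. By Proposition 2.3 and Lemma 6.1, in the original coordinate
$$\|\xi_n-\mathrm{id}\|_{C^r}\le C_r^n\,s_n .$$

Consider all the first entry domains $U\subset[-1,1]$ of $f$ to $J_n$, with inverse branches $\gamma_U$. Define $h_n=k_n$ on $J_n$, $h_n=\gamma_U\circ k_n'\circ\gamma_U^{-1}$ on every other $U$, and $h_n=\mathrm{id}$ elsewhere. Then
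$$h_n\circ f=\xi_n\circ f\circ h_n .$$
On $J_n$ this is the relation $k_n'\circ F=F\circ k_n$. On $f^{-1}(J_n)$ it is the definition of $\xi_n$. Elsewhere it is immediate.

By Lemma 2.1(4), all the $\gamma_U$ extend to $(1+\tau)J_n$. So the Koebe Lemma shows that $h_n$ is bi-Lipschitz with constant $1+Cs_n$.

Take a large even $l$, and let $n\to\infty$ through even values in
$$g=\lim\,\xi_n\circ\cdots\circ\xi_{l+2}\circ\xi_l\circ f,\qquad h=\lim\,h_l\circ h_{l+2}\circ\cdots\circ h_n .$$
The composition of the $\xi_n$ converges in $C^\infty$ to a diffeomorphism which is $C^3$ close to the identity. So $g\in\mathcal U$ and $g$ is smooth.

For $j<n$ the map $h_j$ is the identity on $J_n$, and so it commutes with $\xi_n$. It follows by induction that $h\circ f=g\circ h$. The map $h$ is bi-Lipschitz, so it preserves multipliers. By Theorem A, $Dh$ exists on $A_f$.

Let $n\ge l$ be even. Among the intervals of level $n$ in $J_{n-1}$ other than $J_n$, choose one, $U$, with $|U|\le1/N_{n-1}$. The points $x_n=\gamma_U(v)$ and $y_n=\gamma_U(F(v))$, with $v$ and $F$ of level $n$, belong to $A_f$. The map $h_n$ fixes them, with derivatives $1$ and $1+s_n$.

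On $U$ we have $h=h_n\circ h'$, where $h'$ fixes $\partial U$ and is bi-Lipschitz with constant $1+Cs_{n+2}$. Since $Dh_n$ is $C/|U|$-Lipschitz on $U$,
$$Dh(y_n)-Dh(x_n)=s_n+O(s_{n+2})\ge\frac{s_n}2\ge\frac n2\,\omega(|x_n-y_n|)$$
for large $n$. □ (Theorem C)

## Appendix

The *nonlinearity* of a diffeomorphism $u$ is $\eta=D\log|Du|$, and its *Schwarzian derivative* is $Su=D\eta-\eta^2/2$. If $Su<0$ on an interval, then $|Du|$ takes its minimum at an endpoint. This is the *Minimum Principle*.

**Koebe Lemma** [MS, Ch. IV]. *Let $\gamma$ be a diffeomorphism with $S\gamma\ge0$ on the $\tau|Y|$-neighborhood of $Y$. Then the nonlinearity of $[\gamma|Y]$ is bounded in terms of $\tau$, and the image of $\gamma$ contains the $c(\tau)|\gamma(Y)|$-neighborhood of $\gamma(Y)$.*

**Multiplier Estimate.** *Let $u$ be an increasing diffeomorphism on $[-r,r]$ with $u(0)=0$, $|u(\pm r)|\ge r$ and $Su\le-2k^2$. Then $Du(0)\ge kr\coth(kr)$.*

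Indeed, Sturm comparison with $\tanh(kx)/k$ gives
$$\frac1{|u(r)|}+\frac1{|u(-r)|}\ge\frac{2k\coth(kr)}{Du(0)} .$$

**Real Bounds** [S2], [Ma], [MS, Ch. VI]. *For an infinitely renormalizable $f\in\mathcal U$ there is $\tau>0$ such that, for all large $n$, every $\gamma_n^i$ extends as an inverse branch to $(1+\tau)J_n$.*

A map $\Phi(|x|^\alpha)$ is in the *Epstein class* if $\Phi^{-1}$ extends univalently to $(\mathbb C\setminus\mathbb R)\cup(-1-\tau,1+\tau)$ for some $\tau>0$. Let $R$ be the period doubling operator, with the normalization $F(\pm1)=-1$.

**Universality Theorem** (Sullivan, McMullen, Lyubich). *Let $\alpha$ be an even integer. Then $R$ has a polynomial-like fixed point $F_*$ with the following properties.*

*1) The only bi-infinite orbit of $R$ in a compact part of the Epstein class is the constant orbit $F_*$.*

*2) An iterate $R^N$ is analytic near $F_*$ in a Banach space of maps $\Phi(x^\alpha)$ which are bounded and holomorphic on a complex neighborhood of $[-1,1]$. The fixed point is hyperbolic, with a one-dimensional unstable manifold.*

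*3) The unstable manifold is an analytic curve, parametrized near $F_*$ as $W(t)$ with $R^NW(t)=W(\delta t)$ and $\delta>1$. It crosses transversally all real hybrid classes except the cusp. In particular, the multiplier of the fixed point $a$ is not constant along it. For a suitable orientation, the maps $W(t)$ with $t<0$ have finitely many real periodic points.*

For 1) see [S2] and [Mc]. Parts 2) and 3) are the Hyperbolicity Theorem of [L3], whose §1.5 covers all even degrees; see also [FMP, Theorem 2.4] for the Banach space setting. The complex neighborhood in 2) may be taken as thin as we like. The reason is that a high iterate of $R$ sends maps close to $F_*$ on a thin neighborhood to maps close to $F_*$ on the original one.
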